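\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\theoremstyle{remark}
\newtheorem{qst}[lma]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Zpq}{\mathcal{Z}_{\mathfrak{p},\mathfrak{q}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ca}{$\mathrm{C}^*$-algebra}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sr}{sr}
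\DeclareMathOperator{\csr}{csr}

\title{The Cuntz semigroup of a $\mathcal{Z}$-stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 19K14, 46L35, 46L80.}

\begin{document}

\begin{abstract}
We settle the problem of whether $\Cu(A\otimes\cZ)$ can be computed from $\Cu(A)$. For separable \ca{s} of stable rank one it can, and we give the formula.

In general it cannot. We construct continuum many separable type I \ca{s} of stable rank two that share their Cuntz semigroup and their $K$-theory, and whose $\cZ$-stabilizations have pairwise non-isomorphic Cuntz semigroups.
\end{abstract}
\maketitle

\section{Introduction}

Tensoring with the Jiang-Su algebra $\cZ$ \cite{JS} is the standard way of turning a \ca{} into a regular one. The operation changes neither the $K$-groups nor the ideal lattice, but it can have a drastic effect on the Cuntz semigroup, which becomes almost unperforated \cite{Ror04}. Much of the structure theory of the last two decades has been concerned with the relation between this semigroup and $\cZ$. Most recently, it has been shown in \cite{OAI} that comparison and divisibility conditions on $\Cu(A)$ force a separable nuclear \ca{} $A$ to be $\cZ$-stable. When $A$ is not regular, one would still like to know what $\Cu(A)$ says about its regularization. Antoine, Perera and Petzka \cite{APP} single out the problem of determining $\Cu(A\otimes\cZ)$ in terms of $\Cu(A)$, and record it as open in general.

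\begin{qst}\label{qst:Main}
Is $\Cu(A\otimes\cZ)$ determined by $\Cu(A)$? If so, how does one compute it?
\end{qst}

For simple, unital, exact \ca{s}, a computation follows from the work in \cite{GJS,BPT,ERS}. Beyond the simple case, Tikuisis \cite{Tik} describes the Cuntz semigroup of continuous functions with values in certain simple $\cZ$-stable algebras. Further, Antoine, Perera and Santiago \cite{APS} treat $C([0,1],A)$ and related pullbacks when $A$ has stable rank one and its ideals have trivial $K_1$-group. A general approach is offered by the tensor product of Cuntz semigroups from \cite{APT}, which satisfies $\Cu(A\otimes V)\cong\Cu(A)\otimes\Cu(V)$ for every AF-algebra $V$. The corresponding formula for $\cZ$ already fails for $A=C([0,1])$; see \cite[Proposition~6.4.4]{APT}. The semigroup $\Cu(A)\otimes\Cu(\cZ)$ is studied in \cite{APP} for algebras of real rank zero, where the projections of $A\otimes\cZ$ are also computed under additional cancellation hypotheses.

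Our first result gives a formula for all separable algebras of stable rank one, with no condition on their ideals or their $K$-theory. Let $\mathfrak{p}=2^\infty$, let $\mathfrak{q}$ be the product of the infinite powers of all odd primes, and let $\mathcal{Q}=M_\mathfrak{p}\otimes M_\mathfrak{q}$ be the universal UHF-algebra.

\begin{thm}[cf. \ref{thm:SR1}]\label{thmIntro:SR1}
Let $A$ be a separable \ca{} such that $A$ or $A\otimes\cZ$ has stable rank one, and set $S=\Cu(A)$. Then,
\[
\Cu(A\otimes\cZ)\cong\big(S\otimes\Cu(M_\mathfrak{p})\big)\times_{S\otimes\Cu(\mathcal{Q})}\big(S\otimes\Cu(M_\mathfrak{q})\big),
\]
where the right-hand side is the pullback of ordered monoids.
\end{thm}

The use of two complementary UHF-algebras to reach $\cZ$ is Winter's localization technique \cite{Win14,RW}, which we apply here to Hilbert modules.

Our main result is that Question~\ref{qst:Main} has a negative answer as soon as the stable rank is two. Thus, no formula of any kind exists in general.

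\begin{thm}[cf. \ref{prp:Basic}, \ref{thm:SameCu}, \ref{thm:Different}]\label{thmIntro:Main}
There exists a family $(B_\alpha)_\alpha$ of continuum many separable type I \ca{s} of stable rank two such that, whenever $\alpha\neq\beta$,
\[
\Cu(B_\alpha)\cong\Cu(B_\beta)\quad\text{and}\quad\Cu(B_\alpha\otimes\cZ)\not\cong\Cu(B_\beta\otimes\cZ).
\]
Further, each $B_\alpha$ satisfies $(K_0,K_0^+,K_1)\cong(\ZZ,\NN,0)$.
\end{thm}

The examples are extensions of one commutative \ca{} by a direct sum of compact operators. They are built from Toeplitz operators, in the manner of \cite{BDF}, and they differ only in their index maps. The spectrum of the commutative algebra contains a ray, along which the rank of a positive element has to drop. Ranks are integers, so each drop leaves a whole unit of room, and this room hides the difference between the index maps from the Cuntz semigroup. After tensoring with $\cZ$, ranks can decrease continuously while indices remain integers, and the difference becomes visible.

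There are also unital nuclear examples (Corollary~\ref{cor:Unital}). Moreover, the phenomenon is specific to the Jiang-Su algebra:

\begin{cor}[cf. \ref{cor:SSA}]
Let $\mathcal{D}$ be a strongly self-absorbing \ca{} satisfying the UCT. Then, $\Cu(A\otimes\mathcal{D})$ is determined by $\Cu(A)$ for all separable $A$ if and only if $\mathcal{D}\not\cong\cZ$.
\end{cor}

After recalling some facts in Section~\ref{sec:Prelim}, we prove Theorem~\ref{thmIntro:SR1} in Section~\ref{sec:SR1}. In Section~\ref{sec:Family} we construct the examples and show that their Cuntz semigroups agree. Their $\cZ$-stabilizations are distinguished in Section~\ref{sec:Distinguish}. The last two sections do not depend on Section~\ref{sec:SR1}.

\section{Preliminaries}\label{sec:Prelim}

Throughout, $\NN=\{0,1,2,\ldots\}$, ideals of \ca{s} are closed and two-sided, and tensor products of \ca{s} are minimal. We write $\her(b)$ for the hereditary sub-\ca{} generated by $b$, and $B^+$ for the algebra obtained by adjoining a new unit to $B$.

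\begin{pgr}[The Cuntz semigroup]\label{pgr:Cu}
For $a,b\in(A\otimes\cK)_+$, one writes $a\precsim b$ if $a$ is a limit of elements $r^*br$. The resulting equivalence classes $[a]$ form the ordered monoid $\Cu(A)$. Increasing sequences in $\Cu(A)$ have suprema, which are compatible with addition, and $[a]=\sup_{\varepsilon>0}[(a-\varepsilon)_+]$; see \cite{CEI}. An isomorphism of Cuntz semigroups is an additive order-isomorphism.

We will use two standard facts. If $\|a-b\|<\varepsilon$, then $(a-\varepsilon)_+\precsim b$ \cite[Lemma~2.2]{KR02}. If $a\precsim b$ and $\varepsilon>0$, there exists $v$ with $v^*v=(a-\varepsilon)_+$ and $vv^*\in\her(b)$ \cite[Proposition~2.4]{Ror92}.
\end{pgr}

\begin{pgr}[Ideals and quotients]\label{pgr:Ideals}
Let $A$ be separable. For each ideal $I$ of $A$, the inclusion identifies $\Cu(I)$ with an ideal of $\Cu(A)$, that is, a hereditary submonoid closed under suprema of increasing sequences. This gives an isomorphism between the two ideal lattices \cite[Proposition~5.1.10]{APT}. An element of $\Cu(A)$ is \emph{full} if it lies in no proper ideal.

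By \cite[Theorem~1.1]{CRS}, the quotient map induces a surjection $q_*\colon\Cu(A)\to\Cu(A/I)$, and $q_*(x)\leq q_*(y)$ if and only if $x\leq y+z$ for some $z\in\Cu(I)$.

If $V$ is simple and nuclear, the ideals of $A\otimes V$ are exactly those of the form $I\otimes V$; see \cite[Section~2]{BK}.
\end{pgr}

\begin{pgr}[Hilbert modules and stable rank one]\label{pgr:Modules}
Let $B$ be stable. Every countably generated Hilbert $B$-module $E$ is isomorphic to $\overline{bB}$ for some $b\in B_+$, and one sets $[E]=[b]$; see \cite{CEI}. Then $\cK(E)\cong\her(b)$. One has $[\langle\xi,\xi\rangle]\leq[E]$ for every $\xi\in E$, with equality for some $\xi$.

Now assume that $B$ has stable rank one. By \cite[Theorem~3]{CEI}, one has $[E]\leq[F]$ if and only if there is a module map $E\to F$ that preserves inner products, and $[E]=[F]$ if and only if $E\cong F$. Further, $\cK(E)$ has stable rank one, so $K_1(\cK(E))$ is the group of path components of the unitary group of $\cK(E)^+$ \cite[Theorem~2.10]{Rie87}.
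\end{pgr}

\begin{pgr}[The Jiang-Su algebra]\label{pgr:Z}
The algebra $\cZ$ is simple, unital and nuclear, has stable rank one, and has a unique tracial state $\tau$. It satisfies $(K_0,K_0^+,[1])=(\ZZ,\NN,1)$ and $K_1=0$; see \cite{JS}. There is a positive contraction $h\in\cZ$ such that $\tau(f(h))=\int_0^1f(s)\,ds$ for all $f\in C([0,1])$ \cite[Theorem~2.1]{Ror04}.

If $V$ is $\cZ$ or an infinite-dimensional UHF-algebra, the embedding $V\to V\otimes\cZ$ is approximately unitarily equivalent to an isomorphism \cite[Theorem~2.2]{TW}. It therefore induces an isomorphism $\Cu(A\otimes V)\to\Cu(A\otimes V\otimes\cZ)$ for every $A$.

With $\mathfrak{p},\mathfrak{q}$ as in the introduction, we write $U_0=M_\mathfrak{p}$ and $U_1=M_\mathfrak{q}$, so that $\mathcal{Q}=U_0\otimes U_1$. By \cite[Proposition~3.3]{RW}, the algebra
\[
\Zpq=\{f\in C([0,1],\mathcal{Q})\mid f(0)\in U_0\otimes1,\ f(1)\in1\otimes U_1\}
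\]
embeds unitally into $\cZ$. We fix one such embedding.
\end{pgr}

\section{The stable rank one case}\label{sec:SR1}

In this section we compute $\Cu(A\otimes\cZ)$ by gluing Hilbert modules over $A\otimes U_0$ and $A\otimes U_1$. The main step is Proposition~\ref{prp:Glue}, which shows that the Cuntz class of a glued module does not depend on the gluing. It gives both halves of Theorem~\ref{thm:SR1}.

\begin{pgr}[The comparison map]\label{pgr:Gamma}
Given a Cuntz semigroup $S$, let $\Pi(S)$ be the set of pairs
\[
(x_0,x_1)\in\big(S\otimes\Cu(U_0)\big)\times\big(S\otimes\Cu(U_1)\big)
\]
whose entries have the same image in $S\otimes\Cu(\mathcal{Q})$, with entrywise order and addition. This ordered monoid depends only on $S$.

For an AF-algebra $V$, the natural map $\Cu(A)\otimes\Cu(V)\to\Cu(A\otimes V)$ is an isomorphism \cite[Proposition~6.4.13]{APT}. Hence, $\Pi(\Cu(A))$ consists of the pairs in $\Cu(A\otimes U_0)\times\Cu(A\otimes U_1)$ with a common image in $\Cu(A\otimes\mathcal{Q})$. Using the isomorphisms from Paragraph~\ref{pgr:Z}, we define
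\[
\Gamma_i\colon\Cu(A\otimes\cZ)\to\Cu(A\otimes\cZ\otimes U_i)\cong\Cu(A\otimes U_i)
\]
for $i=0,1$. These maps combine into an additive, order-preserving map
\[
\Gamma=(\Gamma_0,\Gamma_1)\colon\Cu(A\otimes\cZ)\to\Pi(\Cu(A)).
\]
\end{pgr}

We begin with a version for modules of a familiar consequence of stable rank one.

\begin{lma}\label{lma:Unique}
Let $E$ be a countably generated Hilbert module over a stable \ca{} of stable rank one, and let $\xi,\eta\in E$ satisfy $\langle\xi,\xi\rangle=\langle\eta,\eta\rangle$. Then, for every $\varepsilon>0$ there exists a unitary $u\in\cK(E)^+$ such that $\|u\xi-\eta\|<\varepsilon$.
\end{lma}
\begin{proof}
Set $a=\langle\xi,\xi\rangle$, and let $y\in\cK(E)$ be the operator $\zeta\mapsto\eta\langle\xi,\zeta\rangle$. Then $|y|$ is the operator $\zeta\mapsto\xi\langle\xi,\zeta\rangle$. Take invertible elements $y_k\in\cK(E)^+$ converging to $y$, and set $u_k=y_k|y_k|^{-1}$. One has $u_k|y|\to y$ and, evaluating at $\xi$, we get $u_k\xi a\to\eta a$.

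It follows that $u_k\xi a(a+\delta)^{-1}\to\eta a(a+\delta)^{-1}$ for each $\delta>0$. Since $\xi a(a+\delta)^{-1}\to\xi$ and $\eta a(a+\delta)^{-1}\to\eta$ as $\delta\to0$, we obtain $u_k\xi\to\eta$.
\end{proof}

\begin{pgr}[Glued modules]\label{pgr:Glued}
Let $B$ be a separable, stable \ca{}. A \emph{gluing datum} $(E_0,E_1,\theta)$ over $B$ consists of countably generated Hilbert $B\otimes U_i$-modules $E_i$ and an isomorphism $\theta\colon E_0\otimes U_1\to E_1\otimes U_0$ of Hilbert $B\otimes\mathcal{Q}$-modules. Here, and below, we reorder tensor factors without comment. The associated \emph{glued module} is
\[
E_\theta=\{\xi\in C([0,1],E_0\otimes U_1)\mid\xi(0)\in E_0\otimes1,\ \theta\xi(1)\in E_1\otimes1\}.
\]
It is a separable, and thus countably generated, Hilbert $B\otimes\Zpq$-module.

A partition of unity argument gives the following two identifications. If $E$ is a countably generated Hilbert $B$-module, then $E\otimes\Zpq$ is glued from $(E\otimes U_0,E\otimes U_1,\id)$. If $V$ is a UHF-algebra, then $E_\theta\otimes V$ is glued from the datum $(E_0\otimes V,E_1\otimes V,\theta\otimes\id)$ over $B\otimes V$.
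\end{pgr}

\begin{prp}\label{prp:Glue}
Let $B$ be a separable, stable \ca{} such that $B\otimes U_0$ and $B\otimes U_1$ have stable rank one. Let $(E_0,E_1,\theta)$ and $(F_0,F_1,\vartheta)$ be gluing data over $B$ such that $[E_i]\leq[F_i]$ for $i=0,1$. Then, $[E_\theta]\leq[F_\vartheta]$ in $\Cu(B\otimes\Zpq)$.
\end{prp}
\begin{proof}
Note that $B\otimes\mathcal{Q}$ also has stable rank one. Set $E=E_0\otimes U_1$ and $F=F_0\otimes U_1$. For unitaries $u_i\in\cK(F_i)^+$, we consider the unitaries
\[
\hat{u}_0=u_0\otimes1\quad\text{and}\quad\hat{u}_1=\vartheta^{-1}(u_1\otimes1)\vartheta
\]
in $\cK(F)^+$.

We claim that every element of $K_1(\cK(F))$ is of the form $[\hat{u}_0]-[\hat{u}_1]$. The inner products of $F_i$ generate an ideal $L_i\otimes U_i$, and the existence of $\vartheta$ implies that $L_0=L_1=:L$. Morita equivalence gives
\[
K_1(\cK(F_i))\cong K_1(L)\otimes K_0(U_i)\quad\text{and}\quad K_1(\cK(F))\cong K_1(L)\otimes\QQ.
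\]
These identifications are compatible with isomorphisms of modules and with exterior tensor products. Thus, the maps $[u_i]\mapsto[\hat{u}_i]$ are induced by the inclusions $K_0(U_i)\subseteq\QQ$. Every rational number is the sum of a dyadic rational and a fraction with odd denominator, so $K_0(U_0)+K_0(U_1)=\QQ$. Since all classes in $K_1(\cK(F_i))$ are represented by unitaries in $\cK(F_i)^+$, the claim follows.

Now choose maps $j_i\colon E_i\to F_i$ that preserve inner products, and let
\[
\hat{\jmath}_0=j_0\otimes\id\quad\text{and}\quad\hat{\jmath}_1=\vartheta^{-1}(j_1\otimes\id)\theta
\]
be the induced maps $E\to F$. Take $\xi\in E_\theta$ with $[\langle\xi,\xi\rangle]=[E_\theta]$, and let $\varepsilon>0$. By Lemma~\ref{lma:Unique}, there is a unitary $u\in\cK(F)^+$ such that
\[
\|u\hat{\jmath}_0\xi(1)-\hat{\jmath}_1\xi(1)\|<\varepsilon.
\]
Use the claim to write $[u]=[\hat{u}_0]-[\hat{u}_1]$. Then $[\hat{u}_0]=[\hat{u}_1u]$, so there is a path of unitaries $(w_t)_{t\in[0,1]}$ in $\cK(F)^+$ with $w_0=\hat{u}_0$ and $w_1=\hat{u}_1u$. Define
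\[
\zeta(t)=w_t\hat{\jmath}_0\xi(t)+t\,\hat{u}_1\big(\hat{\jmath}_1\xi(1)-u\hat{\jmath}_0\xi(1)\big).
\]
One has $\zeta(0)=\hat{u}_0\hat{\jmath}_0\xi(0)\in F_0\otimes1$ and $\vartheta\zeta(1)=(u_1j_1\otimes\id)\theta\xi(1)\in F_1\otimes1$. Hence, $\zeta\in F_\vartheta$.

The first summand of $\zeta(t)$ has inner square $\langle\xi(t),\xi(t)\rangle$, and the second has norm less than $\varepsilon$. Therefore,
\[
\|\langle\zeta,\zeta\rangle-\langle\xi,\xi\rangle\|\leq2\varepsilon\|\xi\|+\varepsilon^2.
\]
Since $[\langle\zeta,\zeta\rangle]\leq[F_\vartheta]$ and $\varepsilon$ is arbitrary, we get $[E_\theta]\leq[F_\vartheta]$, as desired.
\end{proof}

\begin{thm}\label{thm:SR1}
Let $A$ be a separable \ca{} such that $A$ or $A\otimes\cZ$ has stable rank one. Then, $\Gamma\colon\Cu(A\otimes\cZ)\to\Pi(\Cu(A))$ is an isomorphism of ordered monoids.
\end{thm}
\begin{proof}
We may assume that $A$ is stable. Since $\cZ\otimes U_i\cong U_i$, either hypothesis implies that $A\otimes U_0$, $A\otimes U_1$ and $A\otimes\mathcal{Q}$ have stable rank one. In particular, Proposition~\ref{prp:Glue} applies to $B=A\otimes\cZ$ and to $B=A\otimes U_i$.

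To see that $\Gamma$ is an order-embedding, set $B=A\otimes\cZ$ and let $E,F$ be countably generated Hilbert $B$-modules with $\Gamma([E])\leq\Gamma([F])$. This means that $[E\otimes U_i]\leq[F\otimes U_i]$ for $i=0,1$. By Proposition~\ref{prp:Glue}, one has $[E\otimes\Zpq]\leq[F\otimes\Zpq]$. Applying the embedding $\Zpq\to\cZ$, we get $[E\otimes\cZ]\leq[F\otimes\cZ]$. Since $\Cu(B)\to\Cu(B\otimes\cZ)$ is an isomorphism, it follows that $[E]\leq[F]$.

To see that $\Gamma$ is surjective, take $([E_0],[E_1])\in\Pi(\Cu(A))$. The modules $E_0\otimes U_1$ and $E_1\otimes U_0$ have the same class, so there is an isomorphism $\theta$ between them. Let $x\in\Cu(A\otimes\cZ)$ be the image of $[E_\theta]$. We show that $\Gamma_0(x)=[E_0]$; the argument for $\Gamma_1$ is symmetric.

Let $V$ be a second copy of $U_0$, set $B=A\otimes V$, and let $E$ be the Hilbert $B$-module that corresponds to $E_0$. The modules $E_\theta\otimes V$ and $E\otimes\Zpq$ are glued from the data
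\[
(E_0\otimes V,E_1\otimes V,\theta\otimes\id)\quad\text{and}\quad(E\otimes U_0,E\otimes U_1,\id)
\]
over $B$. One has $[E_0\otimes V]=[E\otimes U_0]$, because the two factor embeddings $U_0\to U_0\otimes U_0$ are approximately unitarily equivalent. One also has $[E_1\otimes V]=[E\otimes U_1]$, because these modules are isomorphic via $\theta$. Using Proposition~\ref{prp:Glue} in both directions, we obtain $[E_\theta\otimes V]=[E\otimes\Zpq]$. Thus, the image of $x$ in $\Cu(A\otimes\cZ\otimes V)$ is $[E\otimes\cZ]$. In other words, $\Gamma_0(x)=[E_0]$.
\end{proof}

\begin{cor}
Let $A,B$ be separable \ca{s} of stable rank one such that $\Cu(A)\cong\Cu(B)$. Then, $\Cu(A\otimes\cZ)\cong\Cu(B\otimes\cZ)$.
\end{cor}

\section{A family of algebras with the same Cuntz semigroup}\label{sec:Family}

We now associate a \ca{} $A_N$ to each set $N$ of odd numbers, and we prove in Theorem~\ref{thm:SameCu} that $\Cu(A_N)$ does not depend on $N$. The reason is the absorption property in Proposition~\ref{prp:Absorb}. Part of this property survives $\cZ$-stabilization, so we state the preparatory lemmas for $A_N$ and $A_N\otimes\cZ$ at the same time.

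\begin{pgr}[The spectrum of the quotient]\label{pgr:W}
Let $Y$ be the Hawaiian earring, that is, the one-point compactification of countably many disjoint copies of $\TT\setminus\{1\}$, indexed by $m\geq1$. Denote the added point by $y_0$. A function $f\in C(Y)$ restricts to functions $f_m\in C(\TT)$, which satisfy $f_m(1)=f(y_0)$ and $\|f_m-f(y_0)\|\to0$. We let $u_m\in C(Y)$ be the unitary that is the identity function on the $m$-th circle and is $1$ elsewhere.

Let $W$ be obtained by attaching the ray $[0,1)$ to $Y$, with $0$ identified with $y_0$. This space is locally compact, connected and not compact. Set $D=C_0(W)$.

We fix two sequences. The first, $(t_m)_{m\in\NN}$, lies in $(0,1)$, and both its even-indexed and its odd-indexed terms are dense there. The second, $(z_j)_j$, is dense in $Y$ and repeats each of its terms infinitely often. Let $\sigma\colon C(Y)\to\cB(\ell^2)$ be the diagonal representation $\sigma(f)=\mathrm{diag}(f(z_j))_j$. Note that $\sigma(f)$ is compact only when $f=0$.
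\end{pgr}

\begin{pgr}[The algebras $A_N$]\label{pgr:AN}
For $g\in C(\TT)$, let $T_g$ be the Toeplitz operator with symbol $g$, and set $\check{g}(z)=g(\bar{z})$. Recall that $T_z$ has index $-1$ and that $T_gT_{g'}-T_{gg'}$ is compact. The latter operator does not change if constants are added to $g$ or $g'$, so its norm is at most $2\|g-g(1)\|\|g'-g'(1)\|$.

Let $N$ be a set of odd numbers. We define unital, completely positive maps $\sigma_m\colon C(Y)\to\cB(G_m)$ by
\[
\sigma_m(f)=\sigma(f)\oplus T_{f_m}\quad(m\geq1),\qquad\sigma_0(f)=\sigma(f)\oplus\bigoplus_{j\geq1}R_j(f),
\]
where $R_j(f)=T_{\check{f}_j}$ if $j\notin N$, and $R_j(f)=f(y_0)1$ if $j\in N$. The Hilbert spaces $G_m$ do not depend on $N$. By the estimate above, each $\sigma_m$ is multiplicative modulo compact operators, and $\|\sigma_m(fg)-\sigma_m(f)\sigma_m(g)\|\to0$. The Fredholm indices are
\begin{equation}\label{eq:Index}
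\ind\sigma_m(u_j)=\begin{cases}-1&\text{if }m=j,\\ 1&\text{if }m=0\text{ and }j\notin N,\end{cases}
\end{equation}
and $\sigma_m(u_j)$ is unitary in all other cases.

Set $H_m=G_m\oplus\CC$ and $I=\bigoplus_m\cK(H_m)$. Consider the completely positive map
\[
\rho\colon D\to\prod_m\cB(H_m),\qquad\rho(f)=\big(\sigma_m(f|_Y)\oplus f(t_m)\big)_m.
\]
It is multiplicative modulo $I$. If $\rho(f)\in I$, then $f|_Y=0$ and $f(t_m)\to0$, so $f=0$. Therefore,
\[
A_N=\rho(D)+I
\]
is a \ca{}, and there is a surjective ${}^*$-homomorphism $q\colon A_N\to D$ with kernel $I$ such that $q\rho=\id$. We denote by $\pi_m\colon A_N\to\cB(H_m)$ the coordinate representations. Finally, let
\[
J=\{a\in A_N\mid q(a)|_Y=0\}.
\]
Neither the ideal $J$ nor the restriction of $q$ to $J$ depends on $N$.
\end{pgr}

\begin{prp}\label{prp:Basic}
The \ca{} $A_N$ is separable, of type I, and of stable rank two. It satisfies $(K_0,K_0^+,K_1)\cong(\ZZ,\NN,0)$. Its minimal nonzero ideals are the algebras $\cK(H_m)$.
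\end{prp}
\begin{proof}
Both $I$ and $D$ are separable and of type I, so the same holds for $A_N$. A nonzero ideal is not annihilated by some $\pi_m$, and then it contains $\cK(H_m)$. This identifies the minimal ideals.

The algebra $D$ is an extension of the contractible algebra $C_0([0,1))$ by $\bigoplus_{m\geq1}C_0(\RR)$. Thus, $K_0(D)=0$ and $K_1(D)$ is free on the classes of the $u_m$, extended by $1$ along the ray. Let $(e_m)_{m\in\NN}$ be the canonical basis of $K_0(I)$. By \eqref{eq:Index}, the index map sends $[u_m]$ to $e_0-e_m$ if $m\notin N$, and to $-e_m$ if $m\in N$. It is injective, and its cokernel is infinite cyclic with generator $e_0$. This gives the $K$-groups. Since $D\otimes\cK$ has no nonzero projections, the positive cone is generated by the images of the $e_m$, and so it is $\NN$.

The space $W$ is one-dimensional, so $\sr(D)=1$. By \cite[Corollary~4.10, Theorem~4.11]{Rie83}, one has $\csr(D)\leq2$ and $\sr(A_N)\leq\max\{\sr(I),\sr(D),\csr(D)\}\leq2$. Unitaries lift along quotient maps of algebras of stable rank one. Since the index map is nonzero, we get $\sr(A_N)=2$.
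\end{proof}

\begin{pgr}[Coefficients]\label{pgr:Coeff}
For the remainder of the section, $\cF$ stands for either $\CC$ or $\cZ$. We write $B^\cF=B\otimes\cF\otimes\cK$, and we identify $B$ with $B\otimes1_\cF\otimes e_{11}$. The maps $q$, $\rho$ and $\pi_m$ are extended by tensoring with the identity.

Given $b\in A_N^\cF$, set $\bar{b}=q(b)\in C_0(W,\cF\otimes\cK)$, and write $b|_Y$ for the restriction of $\bar{b}$ to $Y$. One has $b-\rho(\bar{b})\in I^\cF$, and $b|_Y=0$ if and only if $b\in J^\cF$. We denote by $\delta_m\in\Cu(A_N\otimes\cF)$ the class of a rank-one projection in $\cK(H_m)$.
\end{pgr}

\begin{lma}\label{lma:Proj}
Every nonzero projection in $C(Y,\cF\otimes\cK)$ is Murray-von Neumann equivalent to the unit of $C(Y,M_n(\cF))$ for some $n\geq1$.
\end{lma}
\begin{proof}
The functions that are constant on all but finitely many circles form a dense subalgebra, so we may assume that the projection $p$ is such a function. After conjugating by a constant unitary, we may also assume that $p(y_0)=1_n$ for some $n\geq1$.

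Parametrize by $[0,1]$ a circle on which $p$ is not constant. There is a path of partial isometries $v(s)$ with $v(0)=1_n$, $v(s)^*v(s)=1_n$ and $v(s)v(s)^*=p(s)$. The endpoint $v(1)$ lies in the unitary group of $M_n(\cF)$, which is connected. Multiplying on the right by a path of unitaries, we arrange that $v(1)=1_n$. These finitely many loops, together with the constant $1_n$ on the remaining circles, implement the equivalence.
\end{proof}

\begin{lma}\label{lma:Large}
Let $c\in A_N^\cF$ be a positive element with $c|_Y\neq0$. Then, $\delta_n\leq[c]$ for every $n\in\NN$.
\end{lma}
\begin{proof}
Choose $j$ and $\eta>0$ such that $c_0=(\bar{c}(z_j)-\eta)_+$ is nonzero. Since $\cF$ is simple, there is $k$ with $[1_\cF]\leq k[c_0]$. The summand $\sigma$ of $\sigma_n$ acts by evaluation at $z_j$ on infinitely many basis vectors of $H_n$. Let $R\in\cK(H_n)$ be the projection onto $k$ of them, acting on $A_N^\cF$ as a multiplier. Then $R\rho(\bar{c})R=R\otimes\bar{c}(z_j)$.

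Since $c-\rho(\bar{c})\in I^\cF$, we can choose these vectors so that $\|RcR-R\otimes\bar{c}(z_j)\|<\eta$. It follows that $\delta_n\leq[R\otimes c_0]\leq[RcR]\leq[c]$.
\end{proof}

The next lemma turns the indices in \eqref{eq:Index} into relations in the Cuntz semigroup.

\begin{lma}\label{lma:Exchange}
Let $b\in A_N^\cF$ be a positive element such that $b|_Y\neq0$ and $0$ is an isolated point of the spectrum of $b|_Y$. Let $m\geq1$. Then,
\[
[b]+\delta_m=\begin{cases}[b]&\text{if }m\in N,\\ [b]+\delta_0&\text{if }m\notin N.\end{cases}
\]
\end{lma}
\begin{proof}
We compute inside $(\prod_n\cB(H_n))^\cF$. Let $p\in\prod_n\cB(H_n)$ be the projection onto $\bigoplus_nG_n$, and note that $pJp\subseteq I$.

The element $b|_Y$ is Cuntz equivalent to a nonzero projection. By Lemma~\ref{lma:Proj}, there is $r\in A_N^\cF$ such that $z=b^{1/2}r$ satisfies $(z^*z)|_Y=1_\cF\otimes e_{11}$. Take $f\in D$ with $f|_Y=1$. Then $z^*z-\rho(f)\in J^\cF$ and $p\rho(f)p=p$, so
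\[
pz^*zp-p\in pIp\otimes\cF.
\]
The algebra $pIp$ has an approximate unit of projections. Hence, there is a projection $P\in pIp$ such that $p'=p-P$ satisfies $\|p'z^*zp'-p'\|<1$. The inverse square root of $p'z^*zp'$ in the corner cut down by $p'$ is of the form $p'+k$ with $k\in p'Ip'\otimes\cF$. Setting $s=z(p'+k)$, we have $s^*s=p'$.

Let $g\in D$ be equal to $u_m-1$ on $Y$ and to $0$ on the ray, and consider
\[
V_0=p'+p'\rho(g)p'=p'\big(\sigma_n(u_m)\oplus0\big)_np'.
\]
Since $\rho(g)=p\rho(g)p$ and $P\in I$, one has $V_0-p'\in A_N$. The $n$-th coordinate of $V_0$ is an essentially unitary operator on $p'H_n$ with the same index as $\sigma_n(u_m)$, and it is unitary for all but finitely many $n$. An essentially unitary operator is a compact perturbation of an isometry or a coisometry. Thus, adding an element of $p'Ip'$ to $V_0$, we obtain a partial isometry $V$ with
\[
V-p'\in A_N,\qquad V^*V=p'-r_0,\qquad VV^*=p'-r_m.
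\]
By \eqref{eq:Index}, $r_m$ is a rank-one projection in $\cK(H_m)$. The projection $r_0$ is zero if $m\in N$, and it has rank one in $\cK(H_0)$ if $m\notin N$.

Now set $w=1+s(V-p')s^*$ and $\tilde{r}_i=sr_is^*$ for $i=0,m$. The elements $w-1$ and $\tilde{r}_i$ lie in $zA_N^\cF z^*$, which is contained in $\her(b)$. One has
\[
w^*w=1-\tilde{r}_0\quad\text{and}\quad ww^*=1-\tilde{r}_m,
\]
and $\tilde{r}_i$ is equivalent to $r_i$ via $sr_i\in A_N^\cF$.

Let $b_i=(1-\tilde{r}_i)b(1-\tilde{r}_i)$, which is strictly positive in $(1-\tilde{r}_i)\her(b)(1-\tilde{r}_i)$. The element $b_i+\tilde{r}_i$ is strictly positive in $\her(b)$, so $[b]=[b_i]+[r_i]$. Conjugation by $w$ maps the first of these two corners isomorphically onto the second. Hence, $[b_0]=[wb_0w^*]=[b_m]$. We conclude that
\[
[b]+\delta_m=[b_0]+[r_0]+[r_m]=[b_m]+[r_m]+[r_0]=[b]+[r_0],
\]
as required.
\end{proof}

\begin{prp}\label{prp:Absorb}
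Let $b\in A_N^\cF$ be a positive element with $b|_Y\neq0$, and let $n\in\NN$. Assume that $\cF=\CC$ or that $n\in N$. Then, $[b]+\delta_n=[b]$.
\end{prp}
\begin{proof}
For $\varepsilon>0$, set $c_\varepsilon=(b(\varepsilon-b))_+$. This element lies in $\her(b)$ and is orthogonal to $(b-\varepsilon)_+$, so
\begin{equation}\label{eq:Room}
[(b-\varepsilon)_+]+[c_\varepsilon]\leq[b].
\end{equation}
It suffices to show that $[(b-\varepsilon)_+]+\delta_n\leq[b]$ for all sufficiently small $\varepsilon$.

If $0$ is not isolated in the spectrum of $b|_Y$, then $c_\varepsilon|_Y\neq0$ for every $\varepsilon$. The result follows from \eqref{eq:Room} and Lemma~\ref{lma:Large}.

Assume now that $0$ is isolated. If $n\in N$, the result is given by Lemma~\ref{lma:Exchange}. We are left with the case $\cF=\CC$ and $n\notin N$. Take $\varepsilon$ smaller than every nonzero point of the spectrum of $b|_Y$. By Lemma~\ref{lma:Proj}, one has $\bar{b}(y_0)\neq0$, and so $\|\bar{b}(y_0)\|>\varepsilon$. Since $\bar{b}$ vanishes at the open end of the ray, there is $t\in(0,1)$ with $\|\bar{b}(t)\|=\varepsilon/2$. Then $\bar{c}_\varepsilon(t)\neq0$, and $\|\bar{c}_\varepsilon(\cdot)\|$ is bounded away from zero on an interval around $t$.

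This interval contains $t_m$ for infinitely many even $m$. Further,
\[
\|\pi_m(c_\varepsilon)\|\geq\|\bar{c}_\varepsilon(t_m)\|-\|\pi_m(c_\varepsilon-\rho(\bar{c}_\varepsilon))\|,
\]
and the last term tends to $0$ as $m\to\infty$. Thus, there is an even $m\geq2$ with $\pi_m(c_\varepsilon)\neq0$. It follows that $c_\varepsilon$ dominates a nonzero positive element of $\cK(H_m)\otimes\cK$ in Cuntz comparison. Every such element dominates a rank-one projection, so $\delta_m\leq[c_\varepsilon]$.

Neither $n$ nor $m$ belongs to $N$. Applying Lemma~\ref{lma:Exchange} to $(b-\varepsilon)_+$, and then \eqref{eq:Room}, we obtain
\[
[(b-\varepsilon)_+]+\delta_n=[(b-\varepsilon)_+]+\delta_0=[(b-\varepsilon)_+]+\delta_m\leq[b].\qedhere
\]
\end{proof}

\begin{thm}\label{thm:SameCu}
Let $N,N'$ be sets of odd numbers. Then, $\Cu(A_N)\cong\Cu(A_{N'})$.
\end{thm}
\begin{proof}
Let $y\in\Cu(A_N)\setminus\Cu(J)$. By Proposition~\ref{prp:Absorb}, $y$ absorbs every $\delta_n$. Each element of $\Cu(I)$ is the supremum of an increasing sequence of finite sums of the $\delta_n$, so $y+z=y$ for all $z\in\Cu(I)$. Using Paragraph~\ref{pgr:Ideals}, we deduce that
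\begin{equation}\label{eq:Order}
x\leq y\iff q_*(x)\leq q_*(y)
\end{equation}
for every $x\in\Cu(A_N)$. In particular, $q_*$ restricts to a bijection from $\Cu(A_N)\setminus\Cu(J)$ onto $\Cu(D)\setminus\Cu(C_0((0,1)))$. The same statements hold for $N'$.

Consequently, there is a unique bijection $\varphi\colon\Cu(A_N)\to\Cu(A_{N'})$ that is the identity on $\Cu(J)$ and satisfies $q_*\varphi=q_*$. Let $x,y\in\Cu(A_N)$. If one of them is outside $\Cu(J)$, then $\varphi(x+y)$ and $\varphi(x)+\varphi(y)$ are outside $\Cu(J)$ and have the same image under $q_*$, so they agree. Hence, $\varphi$ is additive.

Finally, we have $x\leq y$ if and only if $\varphi(x)\leq\varphi(y)$. For $y\notin\Cu(J)$ this is \eqref{eq:Order}. For $y\in\Cu(J)$, either inequality forces $x\in\Cu(J)$, where $\varphi$ is the identity.
\end{proof}

\section{Distinguishing the $\cZ$-stabilizations}\label{sec:Distinguish}

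The last step in the proof of Proposition~\ref{prp:Absorb} used that a nonzero compact operator has rank at least one. We show in Proposition~\ref{prp:Finite} that the conclusion fails for $\cF=\cZ$ and $n\notin N$. This allows us to read information about $N$ from $\Cu(A_N\otimes\cZ)$; see Theorem~\ref{thm:Different}. We end the section with some consequences and questions.

\subsection{A full element that does not absorb}

\begin{pgr}[Breuer's index]\label{pgr:Breuer}
Let $\mathcal{M}$ be a $\mathrm{II}_\infty$ factor with trace $\mathrm{Tr}$, and let $\mathcal{J}$ be the norm-closed ideal generated by the finite projections. If $T\in\mathcal{M}$ is invertible modulo $\mathcal{J}$, the projections onto $\ker T$ and $\ker T^*$ have finite trace. The number
\[
\ind T=\mathrm{Tr}(\ker T)-\mathrm{Tr}(\ker T^*)
\]
depends only on the class of $T$ in $K_1(\mathcal{M}/\mathcal{J})$, and it defines a homomorphism $K_1(\mathcal{M}/\mathcal{J})\to\RR$; see \cite{Bre}.

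We apply this to $\mathcal{M}_m=\cB(H_m)\overline{\otimes}\mathcal{R}$, where $\mathcal{R}$ is the $\mathrm{II}_1$ factor generated by $\cZ$ in the GNS-representation of $\tau$. The trace is the tensor product of the usual one with $\tau$. The map $\pi_m\colon A_N\otimes\cZ\to\mathcal{M}_m$ sends $J\otimes\cZ$ into $\mathcal{J}$, so it induces a unital ${}^*$-homomorphism $C(Y)\otimes\cZ\to\mathcal{M}_m/\mathcal{J}$. We obtain homomorphisms
\[
\ind_m\colon K_1(C(Y)\otimes\cZ)\to\RR.
\]

Since $K_0(\cZ)=\ZZ[1]$ and $K_1(\cZ)=0$, the group $K_1(C(Y)\otimes\cZ)$ is generated by the classes $[u_j\otimes1]$. One has $\ind_m[u_j\otimes1]=\ind\sigma_m(u_j)$. Thus, \eqref{eq:Index} shows that, for every class $\kappa$, the numbers $\ind_m\kappa$ are integers, all but finitely many of them vanish, and
\begin{equation}\label{eq:Sum}
\sum_{m\in\NN\setminus N}\ind_m\kappa=0.
\end{equation}
\end{pgr}

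\begin{prp}\label{prp:Finite}
There exists a full element $x\in\Cu(A_N\otimes\cZ)$ such that $x+\delta_n\neq x$ for every $n\in\NN\setminus N$.
\end{prp}
\begin{proof}
Let $h\in\cZ$ be as in Paragraph~\ref{pgr:Z}. Define $a\in C_0(W,\cZ)_+$ by $a|_Y=1$ and
\[
a(t)=\min\{1,(2-2t-h)_+\}\quad\text{for }t\in[0,1),
\]
in the sense of functional calculus. Note that $a(0)=1$, that $a(t)\to0$ as $t\to1$, and that $a$ vanishes nowhere. Let $e_m$ and $e_m'$ be the support projections in $\mathcal{R}$ of $a(t_m)$ and $(a(t_m)-\frac12)_+$. These are the spectral projections of $h$ for the sets $\{s<2-2t_m\}$ and $\{s<\frac32-2t_m\}$. Therefore,
\begin{equation}\label{eq:Thin}
\tau(e_m)-\tau(e_m')\leq\tfrac12\quad\text{for every }m.
\end{equation}

Set $b=\rho(a)\in(A_N\otimes\cZ)_+$ and $x=[b]$. Then $\pi_m(b)=1\oplus a(t_m)$ with respect to the decomposition $H_m=G_m\oplus\CC$. The ideal generated by $b$ contains $I\otimes\cZ$, since no $\pi_m(b)$ is zero. It also surjects onto $D\otimes\cZ$, since $a$ vanishes nowhere. Hence, $x$ is full.

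Assume, for the sake of contradiction, that $x+\delta_n=x$ for some $n\notin N$. Let $r\in\cK(H_n)$ be a rank-one projection, so that $b\oplus r\precsim b$. By Paragraph~\ref{pgr:Cu}, there are $v_1,v_2\in A_N\otimes\cZ$ such that
\[
v_1^*v_1=(b-\tfrac12)_+,\qquad v_2^*v_2=\tfrac12r,\qquad v_1^*v_2=0,\qquad v_1v_1^*+v_2v_2^*\in\her(b).
\]
The element $u=\sqrt2\,v_1|_Y$ is an isometry in $C(Y,\cZ)$. It is a unitary because $\cZ$ is finite. Thus, $T_m=\pi_m(v_1)$ is invertible modulo $\mathcal{J}$, and $\ind T_m=\ind_m[u]$.

The kernel projection of $T_m$ is $0\oplus(1-e_m')$. The range projections of $T_m$ and $\pi_m(v_2)$ are orthogonal, and both lie under the support projection $1\oplus e_m$ of $\pi_m(b)$. The range projection of $\pi_m(v_2)$ has trace $1$ if $m=n$, and is zero otherwise. Consequently,
\[
\mathrm{Tr}(\ker T_m^*)\geq1-\tau(e_m)\quad\text{for all }m,\qquad\mathrm{Tr}(\ker T_n^*)\geq2-\tau(e_n).
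\]
Combined with \eqref{eq:Thin}, this gives $\ind_m[u]\leq\frac12$ for all $m$, and $\ind_n[u]\leq-\frac12$. These numbers are integers, so none of them is positive and the $n$-th one is negative. Since $n\notin N$, this contradicts \eqref{eq:Sum}.
\end{proof}

Let us say that an ideal $L$ of a Cuntz semigroup is \emph{absorbed} if $x+y=x$ for every full element $x$ and every $y\in L$. This property is preserved by isomorphisms.

\begin{cor}\label{cor:Absorbed}
The absorbed minimal nonzero ideals of $\Cu(A_N\otimes\cZ)$ are exactly the ideals $\Cu(\cK(H_n)\otimes\cZ)$ with $n\in N$.
\end{cor}
\begin{proof}
By Proposition~\ref{prp:Basic} and Paragraph~\ref{pgr:Ideals}, the minimal nonzero ideals are the $\Cu(\cK(H_n)\otimes\cZ)$ with $n\in\NN$. Every element of the $n$-th one is below $\sup_kk\delta_n$. Thus, this ideal is absorbed if and only if $x+\delta_n=x$ for all full $x$. A full element $[b]$ satisfies $b|_Y\neq0$, so the result follows from Propositions~\ref{prp:Absorb} and~\ref{prp:Finite}.
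\end{proof}

\begin{thm}\label{thm:Different}
One has $\Cu(A_\emptyset\otimes\cZ)\not\cong\Cu(A_{\{1\}}\otimes\cZ)$. Further, there are continuum many sets $N$ for which the semigroups $\Cu(A_N\otimes\cZ)$ are pairwise non-isomorphic.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:Absorbed}, the cardinality of $N$ is an invariant of $\Cu(A_N\otimes\cZ)$. This proves the first statement.

For the second, let $N$ be infinite, and let $C_N$ be the set of limit points in $[0,1)$ of the sequence $(t_n)_{n\in N}$. The largest ideal of $A_N$ that intersects $\bigoplus_{n\in N}\cK(H_n)$ trivially is $L_N=\bigcap_{n\in N}\ker\pi_n$. We claim that
\[
q(L_N)=\{f\in D\mid f\text{ vanishes on }Y\cup C_N\}.
\]
Indeed, if $\rho(f)+k\in L_N$ with $k\in I$, then $\sigma(f|_Y)$ is compact and $f(t_n)\to0$ along $N$. Thus, $f$ vanishes on $Y\cup C_N$. Conversely, if $f$ vanishes on $Y\cup C_N$, then $f(t_n)\to0$ along $N$. Replacing the coordinates of $\rho(f)$ indexed by $N$ with zeros then changes $\rho(f)$ by an element of $I$, and the result lies in $L_N$.

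Assume that $\Cu(A_N\otimes\cZ)\cong\Cu(A_{N'}\otimes\cZ)$ for infinite sets $N,N'$. This induces an isomorphism between the ideal lattices of $A_N$ and $A_{N'}$. It sends $I$ to $I$, since $I$ is the supremum of the minimal nonzero ideals, and it sends $L_N$ to $L_{N'}$ by Corollary~\ref{cor:Absorbed}. Passing to the ideals that contain $I$, we obtain an automorphism of the lattice of open subsets of $W$. It is induced by a homeomorphism of $W$, which by the claim maps $Y\cup C_N$ onto $Y\cup C_{N'}$.

The set $Y$ is the union of the simple closed curves in $W$, so the homeomorphism preserves $Y$. It therefore restricts to a homeomorphism of $[0,1)$, the closure of $W\setminus Y$. This restriction is necessarily increasing, and it maps $C_N\cap(0,1)$ onto $C_{N'}\cap(0,1)$.

Given $\alpha\subseteq\{1,2,\ldots\}$, consider the closed subset of $[0,1)$
\[
C(\alpha)=\{1-2^{-k}\mid k\geq1\}\cup\bigcup_{k\in\alpha}\big[1-2^{-k},\,1-\tfrac34\,2^{-k}\big].
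\]
Its $k$-th component from the left is a nondegenerate interval exactly when $k\in\alpha$. Hence, no increasing homeomorphism maps $C(\alpha)$ onto $C(\beta)$ for $\alpha\neq\beta$.

It remains to find $N$ with $C_N=C(\alpha)$. Take a dense sequence $(c_j)_{j\geq1}$ in $C(\alpha)$ that repeats each of its terms infinitely often, and choose distinct odd numbers $n_j$ with $|t_{n_j}-c_j|<1/j$. Then $N=\{n_j\mid j\geq1\}$ has the desired property.
\end{proof}

Theorem~\ref{thmIntro:Main} now follows from Proposition~\ref{prp:Basic} and Theorems~\ref{thm:SameCu} and~\ref{thm:Different}.

\subsection{Consequences}

The algebras $A_N$ are not unital, but this plays no role in the failure of Question~\ref{qst:Main}.

\begin{cor}\label{cor:Unital}
There exist continuum many separable, unital, nuclear \ca{s} whose Cuntz semigroups are isomorphic via maps that preserve the class of the unit, and whose $\cZ$-stabilizations have pairwise non-isomorphic Cuntz semigroups.
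\end{cor}
\begin{proof}
Represent $\cO_2$ unitally on $\ell^2$, with generators $s_1,s_2$, and set
\[
A_N'=A_N\otimes\cK+1\otimes\cO_2\subseteq M(A_N\otimes\cK).
\]
This is a unital extension of $\cO_2$ by $A_N\otimes\cK$, so it is separable and nuclear.

Let $\cF$ be $\CC$ or $\cZ$, and let $b\in(A_N')^\cF$ be a positive element outside the ideal $(A_N\otimes\cK)^\cF$. Since $\cO_2\otimes\cF\cong\cO_2$ is simple and purely infinite, there is $r$ such that $r^*br=1+k$ with $k\in A_N\otimes\cK\otimes\cF$. The isometries $w_j=1\otimes s_1^js_2\otimes1$ have pairwise orthogonal ranges, which gives $\|w_j^*kw_j\|\to0$. Thus, $1\precsim b$.

The unit is full and properly infinite, so $[1]$ is the largest element of $\Cu(A_N'\otimes\cF)$, and $[b]=[1]$. It follows that $\Cu(A_N'\otimes\cF)$ is obtained from $\Cu(A_N\otimes\cF)$ by adjoining a new largest element. The result is now a consequence of Theorems~\ref{thm:SameCu} and~\ref{thm:Different}.
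\end{proof}

\begin{cor}\label{cor:SSA}
Let $\mathcal{D}$ be a strongly self-absorbing \ca{} satisfying the UCT. The following are equivalent:
\begin{itemize}
\item[(i)] for separable $A$ and $B$, $\Cu(A)\cong\Cu(B)$ implies $\Cu(A\otimes\mathcal{D})\cong\Cu(B\otimes\mathcal{D})$;
\item[(ii)] $\mathcal{D}\not\cong\cZ$.
\end{itemize}
\end{cor}
\begin{proof}
Theorems~\ref{thm:SameCu} and~\ref{thm:Different} show that (i) implies (ii).

Conversely, if $\mathcal{D}\not\cong\cZ$, then $\mathcal{D}$ is either a UHF-algebra or a Kirchberg algebra by \cite[Corollary~6.7]{TWW}. In the first case, $\Cu(A\otimes\mathcal{D})\cong\Cu(A)\otimes\Cu(\mathcal{D})$. In the second case, $A\otimes\mathcal{D}$ is purely infinite \cite[Theorem~5.11]{KR00}, so the Cuntz class of an element is determined by the ideal that it generates. Thus, $\Cu(A\otimes\mathcal{D})$ is the ideal lattice of $A$, which is that of $\Cu(A)$.
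\end{proof}

Note that $A_N\otimes\cZ\otimes V\cong A_N\otimes V$ for every infinite-dimensional UHF-algebra $V$. Hence, the $\cZ$-stable algebras $A_N\otimes\cZ$ have the same Cuntz semigroup after any UHF-stabilization, and Theorem~\ref{thm:SR1} does not extend to all $\cZ$-stable algebras.

Our examples rely on two features: elementary subquotients, which prevent ranks from varying continuously, and nonzero index maps. The second feature is absent in stable rank one. We do not know what happens when the first one is removed.

\begin{qst}
Let $A,B$ be separable \ca{s} with no nonzero elementary subquotients, and assume that $\Cu(A)\cong\Cu(B)$. Is $\Cu(A\otimes\cZ)\cong\Cu(B\otimes\cZ)$?
\end{qst}

\end{document}
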